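\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\fa{\mathfrak a}
\def\xx{\boldsymbol{x}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\im{\operatorname{Im}}
\def\depth{\operatorname{depth}}
\def\tr{\operatorname{tr}}
\def\id{\mathrm{id}}
\def\FP{\mathrm{FP}_\infty}
\def\arc{{\sf (ARC)}}

\begin{document}

\title{The Auslander-Reiten conjecture without chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Araya and Kimura reduced the Auslander-Reiten conjecture to codimension one for noetherian rings which are Gorenstein or satisfy $(S_2)$.
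We prove that an arbitrary commutative ring satisfies the conjecture if its non-seminormal localizations of depth at most one do.
In particular, every integrally closed domain satisfies it.
In this generality the bound one is optimal: we construct a counterexample over a local domain of Krull dimension one, and another over a local domain of FP-injective dimension one.
\end{abstract}
\maketitle

\section{Introduction}

In their work on the generalized Nakayama conjecture, Auslander and Reiten \cite{AR} were led to the following statement.

\begin{conj}\label{conj}
A finitely generated module $M$ over an artin algebra $\Lambda$ is projective provided that $\Ext^i_\Lambda(M,M\oplus\Lambda)=0$ for all $i>0$.
\end{conj}

A counterexample over a noncommutative algebra has recently been announced \cite{O}.
The study of the conjecture over commutative noetherian rings goes back to Auslander, Ding and Solberg \cite{ADS}.
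In this note all rings are commutative, but they need not be noetherian.
A module is {\em of type $\FP$} if it has a resolution by finitely generated free modules; over a noetherian ring this just means finitely generated.
We consider the following condition on a ring $R$.

\medskip

\noindent
\arc\quad
Every $R$-module $M$ of type $\FP$ with $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$ is projective.

\medskip

\noindent
Our aim is to find out at which prime ideals this condition has to be checked.
The depth of a local ring is defined by \v{C}ech cohomology (Definition \ref{depth}); for noetherian rings it is the usual depth.
A ring $R$ is {\em seminormal} \cite{Sw} if it is reduced and, whenever $b^3=c^2$ in $R$, there is $a\in R$ with $a^2=b$ and $a^3=c$.
Here is our first main result.

\begin{thm}\label{main}
Let $R$ be any commutative ring.
Suppose that $R_\p$ satisfies {\arc} for every prime ideal $\p$ such that $\depth R_\p\le1$ and $R_\p$ is not seminormal.
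Then $R$ and all its localizations satisfy {\arc}.
\end{thm}

Seminormality passes to localizations \cite{Sw}, so the hypothesis is vacuous for a seminormal ring.

\begin{cor}\label{cor}
Every seminormal ring satisfies {\arc}.
In particular, so does every integrally closed domain.
\end{cor}

The closest earlier result is the following.
After the work of Huneke and Leuschke \cite{HL}, it was proved for Gorenstein rings by Araya \cite[Theorem 3]{A}, for Cohen-Macaulay rings by Kimura, Otake and Takahashi \cite{KOT}, and in the stated form by Kimura \cite[Corollary 1.2]{K}.

\begin{thm}[Araya, Kimura-Otake-Takahashi, Kimura]\label{known}
Let $R$ be a noetherian ring satisfying Serre's condition $(S_2)$.
If $R_\p$ satisfies {\arc} whenever $\p$ has height at most one, then $R$ satisfies {\arc}.
\end{thm}

Under $(S_2)$, the primes of depth at most one are those of height at most one.
Hence Theorem \ref{main} contains Theorem \ref{known}.
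For noetherian rings the reduction to depth at most one can also be read off from \cite[Proposition 2.8]{K}.
The proofs in \cite{A,KOT,K} rest on local duality or on a dualizing complex, which are not available to us.

One would most like to lower the bound from one to zero, at least for Gorenstein rings; this would give {\arc} for domains.
Lyle \cite{L} has proved {\arc} for graded modules over reduced Gorenstein rings which are positively graded over a field.
Our second main result shows that the bound in Theorem \ref{main} cannot be lowered, even under a Gorenstein hypothesis.
Following \cite{St}, we say that $R$ has {\em FP-injective dimension at most one} if $\Ext^2_R(N,R)=0$ for all finitely presented modules $N$.
For a noetherian ring this means that $R$ is Gorenstein of dimension at most one.

\begin{thm}\label{sharp}
There exist
\begin{enumerate}[\rm (1)]
\item a local domain of Krull dimension one, and
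\item a local domain of FP-injective dimension one,
\end{enumerate}
neither of which satisfies {\arc}.
In both cases there is a counterexample all of whose Betti numbers are equal to $8$.
\end{thm}

These rings are not noetherian.
We do not decide whether {\arc} holds for all noetherian Gorenstein rings, or for all noetherian Gorenstein domains.

Theorem \ref{main} is proved in Section 2, where a trace computation takes the place of duality.
Theorem \ref{sharp} is proved in Section 3, by adjoining generic solutions of linear equations to the coordinate ring of a generic complex.

\section{Proof of Theorem \ref{main}}

We first fix the notion of depth.

\begin{defn}\label{depth}
For a finite sequence $\xx=x_1,\dots,x_r$ in a ring $R$, let $H^i_{\xx}(R)$ be the cohomology of the \v{C}ech complex
$$
C^\bullet:\quad 0\to R\to\bigoplus_iR_{x_i}\to\bigoplus_{i<j}R_{x_ix_j}\to\cdots,\qquad C^0=R.
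$$
The {\em depth} of a local ring $(R,\m)$ is the supremum of the numbers $\inf\{i\mid H^i_{\xx}(R)\ne0\}$, where $\xx$ runs over the finite sequences in $\m$.
\end{defn}

See \cite{HM} for details.
Until the proof of Theorem \ref{main}, let $(R,\m,k)$ be a local ring such that $\m=\sqrt{(\xx)}$ for some finite sequence $\xx$, and put $t=\depth R$.
Let $M$ be a module of type $\FP$ with minimal free resolution $(F_\bullet,d_\bullet)$.
We write $\Omega^0=M$ and $\Omega^i=\im d_i$ for $i>0$.

\begin{prop}\label{basic}
\begin{enumerate}[\rm (1)]
\item One has $t=\inf\{i\mid H^i_{\xx}(R)\ne0\}<\infty$.
\item Every finitely generated ideal $\fa\subseteq\m$ kills a nonzero element of $H^t_{\xx}(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
There are exact sequences $H^{i-1}_{\xx}(R)_y\to H^i_{\xx,y}(R)\to H^i_{\xx}(R)\to H^i_{\xx}(R)_y$, and each element of $H^i_{\xx}(R)$ is killed by a power of $(\xx)$.
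Thus lengthening a sequence cannot decrease the infimum, and appending an element of its radical does not change it.
The bounded complex of flat modules $C^\bullet$ is not exact, because $C^\bullet\otimes k=k$.
This proves (1).
For (2), note that each element of $H^t_{\xx}(R)$ is killed by a power of $\fa$.
\end{proof}

The next theorem deals with depth at least two.
For noetherian rings, compare \cite[Corollary 10]{A} and \cite[Proposition 2.8]{K}.
The passage to a high syzygy is taken from \cite{K}, and our truncated \v{C}ech complex plays the part of the truncated dualizing complex used there.

\begin{thm}\label{two}
Assume that $t\ge2$ and that $M_\p$ is free for all $\p\ne\m$.
If $\Ext^{t-1}_R(M,M)=0$ and $\Ext^i_R(M,R)=0$ for $t\le i\le2t+1$, then $M$ has finite projective dimension.
\end{thm}

The following lemma replaces Auslander-Reiten duality.
Traces are also used, in a different way, in \cite{HL}.

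\begin{lem}\label{trace}
Let $n\ge1$ be such that $F_n\ne0$.
Let $B$ be an $R$-module containing an element $h\ne0$ which is killed by all entries of $d_n$ and $d_{n+1}$.
Then $\Ext^n_R(M,Z)\ne0$, where $Z=\Ker(d_n\otimes B)$.
\end{lem}

\begin{proof}
Maps $F_i\to F_j\otimes B$ are matrices with entries in $B$.
Let $f:F_n\to F_n\otimes B$ be the matrix with $h$ in position $(1,1)$ and zeros elsewhere.
Then $d_nf=0$ and $fd_{n+1}=0$, so $f$ is a cocycle in $\Hom_R(F_\bullet,Z)$.
If $f=gd_n$ for some $g:F_{n-1}\to Z$, then $h=\tr(gd_n)=\tr(d_ng)=0$.
Hence $f$ is not a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Put $X=\Omega^{t+2}$.
The exact sequences
$$
\Ext^{t-1+j}_R(M,\Omega^j)\to\Ext^{t+j}_R(M,\Omega^{j+1})\to\Ext^{t+j}_R(M,F_j)=0\qquad(0\le j\le t+1)
$$
show that $\Ext^{2t+1}_R(M,X)=0$.

Let $B=\Coker(C^{t-1}\to C^t)$.
This module contains $H^t_{\xx}(R)$, and it has the flat resolution $0\to C^0\to\cdots\to C^t\to B\to0$.
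So $\Tor_i^R(M,B)=0$ for $i>t$.
It follows that $X\otimes B\cong\Ker(d_{t+1}\otimes B)$ and that the sequence
$$
0\to X\to X\otimes C^1\to\cdots\to X\otimes C^t\to X\otimes B\to0
$$
is exact.
For $y\in\m$ the $R_y$-module $M_y$ is projective, so $\Ext^{>0}_R(M,-)$ vanishes on $R_y$-modules, and hence on $X\otimes C^j$ for $j\ge1$.
Therefore
$$
\Ext^{t+1}_R(M,X\otimes B)\cong\Ext^{2t+1}_R(M,X)=0.
$$
Proposition \ref{basic}(2) and Lemma \ref{trace} now give $F_{t+1}=0$.
\end{proof}

For seminormal rings of smaller depth we split $\m$ off a sum of syzygies.
Nasseh and Takahashi \cite{NT} obtained such a splitting over noetherian local rings with decomposable maximal ideal.

\begin{prop}\label{one}
Assume that $R$ is seminormal and $t\le1$.
If $\Ext^i_R(M,M\oplus R)=0$ for all $i\gg0$, then $M$ has finite projective dimension.
\end{prop}

\begin{proof}
Suppose that $F_i\ne0$ for all $i$.
Then $\m\ne0$.
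As $R$ is reduced, $H^0_{\xx}(R)=0$ and $t=1$.
Thus $S=\Ker(C^1\to C^2)$ is a reduced subring of $\prod_i R_{x_i}$ containing $R$, and $S/R=H^1_{\xx}(R)$.
Let $\fa$ be the ideal generated by the entries of $d_2$ and $d_3$.
By Proposition \ref{basic}(2) there is $h\in S\setminus R$ with $\fa h\subseteq R$.
Put $T=R[h]$.

For $i=2,3$ we have $\Omega^i=\Ker d_{i-1}\subseteq\fa F_{i-1}$, whence $h\Omega^i\subseteq\Omega^i$ inside $F_{i-1}\otimes S$.
So $X=\Omega^2\oplus\Omega^3$ is a $T$-module.
It is faithful: if $y\in T$ kills $X$, then localizing $0\to\Omega^3\to F_2\to\Omega^2\to0$ shows that $y^2=0$ in each $R_{x_i}$, so $y=0$.
Since $X$ is finitely generated over $R$, the element $h$ is integral over $R$.
Hence $T$ is a finite $R$-algebra, and $(\xx)^cT\subseteq R$ for some $c$.

We claim that the Jacobson radical $\sqrt{(\xx)T}$ of $T$ equals $\m$.
It suffices to show that each of its elements $y$ lies in $R$.
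All high powers of $y$ lie in $R$.
If $y\notin R$, let $z$ be the last power of $y$ outside $R$.
Then $z^2,z^3\in R$, so there is $a\in R$ with $a^2=z^2$ and $a^3=z^3$.
This gives $(z-a)^3=0$, so $z=a$, a contradiction.
The claim follows.
In particular $T/\m$ is a finite product of fields, of dimension at least two over $k$.

Let $\pi:R^b=F_2\oplus F_3\to X$ be the minimal cover, and extend it to a $T$-linear map $\pi':T^b\to X$.
We have
$$
b=\dim_kX/\m X=\sum_\n[T/\n:k]\,\dim_{T/\n}X/\n X,
$$
where $\n$ runs over the maximal ideals of $T$.
Every term is positive because $X$ is faithful.
Hence $\dim_{T/\n}X/\n X<b$ for all $\n$.
So the kernel of $\pi'\otimes_TT/\m$ has an element which is nonzero modulo every $\n$.
Lift it to $e\in\Ker\pi'$.
Then there is a $T$-linear map $\lambda:T^b\to T$ with $\lambda(e)=1$.
Since $\Ker\pi=\Ker\pi'\cap\m^{\oplus b}$, we obtain maps
$$
\m\xrightarrow{\ r\mapsto re\ }\Ker\pi\xrightarrow{\ \lambda\ }\m
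$$
whose composite is the identity.
Thus $\m$ is a direct summand of $\Ker\pi=\Omega^3\oplus\Omega^4$.

The hypothesis now gives $\Ext^i_R(M,\m)=0$, and then $\Ext^i_R(M,k)=0$, for $i\gg0$.
This contradicts $F_i\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis passes to localizations, so it is enough to treat $R$ itself.
Let $M$ have a resolution $(F_\bullet,d_\bullet)$ by finitely generated free modules, and assume that $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$.
This vanishing is preserved by localization.

Let $b$ be the rank of $F_1$.
The module $M_\p$ is free exactly when the ranks of $d_1$ and $d_2$ over the residue field of $\p$ add up to $b$.
So the nonfree locus of $M$ is defined by the finitely generated ideal $J=\sum_{i=0}^bI_i(d_1)I_{b-i}(d_2)$, where $I_i$ denotes the ideal of $i\times i$ minors.

Suppose that $M$ is not projective.
Then $J\ne R$; let $\p$ be a prime ideal minimal over $J$.
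The maximal ideal of $R_\p$ is the radical of a finitely generated ideal, and $M_\p$ is free at all other primes of $R_\p$.
By hypothesis, either $\depth R_\p\ge2$ or $R_\p$ is seminormal.
By Theorem \ref{two} and Proposition \ref{one}, $M_\p$ has finite projective dimension $n$, and $n>0$.
Nakayama's lemma gives $\Ext^n_{R_\p}(M_\p,R_\p)\ne0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

From now on $k=\mathbb Q$ and $t$ is an indeterminate.
For $l\in\mathbb Z$, let $V_l$ be a $k$-vector space with basis $a_1,\dots,a_4,b_1,\dots,b_4$.
Put $V=\bigoplus_lV_l$ and $V^*=\bigoplus_lV_l^*$.
Unadorned tensor products are taken over $k$.

\begin{defn}\label{good}
Let $A$ be a $k$-algebra, and let $d=(d_l:V_l\otimes A\to V_{l-1}\otimes A)$ be $A$-linear maps with $d^2=0$.
An $A$-module $X$ is {\em good} if it satisfies the following two conditions.
\begin{enumerate}
\item[(E)] The complexes $V\otimes X$ and $V^*\otimes X$ are exact.
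\item[(H)] If $i\ne j$ and $f\in\Hom_k(V_i,V_j)\otimes X$ satisfies $d_jfd_{i+1}=0$, then $f=d_{j+1}u+u'd_i$ for some matrices $u,u'$ with entries in $X$.
\end{enumerate}
\end{defn}

We often omit the indices of $d$.

\begin{lem}\label{goodfails}
Suppose that $A$ is local and good, and that the entries of $d$ lie in its maximal ideal.
Then $M=\Coker d_1$ is a counterexample to {\arc}, and all its Betti numbers are $8$.
\end{lem}

\begin{proof}
By (E), the complex $(V_l\otimes A)_{l\ge0}$ is a minimal free resolution of $M$ and $\Ext^{>0}_A(M,A)=0$.
For $i>0$, a cocycle $V_i\otimes A\to M$ lifts to a map $f:V_i\otimes A\to V_0\otimes A$ with $d_0fd_{i+1}=0$.
By (H), this cocycle is a coboundary.
\end{proof}

We start from a generic exact complex.
Define $e:V_l\to V_{l-1}$ by $e(a_r)=b_r$ and $e(b_r)=0$.
Let $g_l$ $(l\in\mathbb Z)$ be $8\times8$ matrices of independent indeterminates, let $K_0$ be the field they generate over $k$, and put
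$$
d_l=g_{l-1}\,e\,g_l^{-1}.
$$
Over $K_0$ there is a homotopy $\sigma$ with $d\sigma+\sigma d=1$.
Hence for matrices with entries in any $K_0$-vector space we have
\begin{equation}\label{split}
dfd=0\ \Rightarrow\ f=d(\sigma f)+(\sigma df\sigma)d,
\qquad
df=0=fd\ \Rightarrow\ f=d(\sigma f\sigma)d.
\end{equation}
Let $Q_n\subseteq K_0$ be the $k$-span of the products of $n$ entries of the $d_l$.
Thus $Q_0=k$, and we put $Q_{-1}=0$.

Let each of $U_1,\dots,U_p$ be $V$ or $V^*$.
Applying $d$ or its transpose to the $r$-th factor gives an operator $\delta_r$ on $U_1\otimes\cdots\otimes U_p\otimes K_0$.
These operators commute and have square zero.

We also need the Hom complex.
For a field $K\supseteq K_0$, let $H_s(K)$ be the set of families $u=(u_l)_{l\in\mathbb Z}$ with $u_l\in\Hom_k(V_l,V_{l+s})\otimes K$.
Put $\partial u=du-(-1)^sud\in H_{s-1}(K)$.
The $k$-linear forms in finitely many entries of $u$ make up the space
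$$
H_s^\vee=\bigoplus_lV_l\otimes V_{l+s}^*\subseteq V\otimes V^*.
$$
Composition with $\partial$ defines a map $\partial^\vee:H_s^\vee\otimes Q_n\to H_{s+1}^\vee\otimes Q_{n+1}$.
It has square zero, and up to signs it is the sum of the two operators $\delta$ on $V\otimes V^*$.

\begin{lem}\label{generic}
In the following statements, images are taken from tensors with coefficients in $Q_{n-1}$.
\begin{enumerate}[\rm (1)]
\item If $n\le3$ and $y\in U_1\otimes Q_n$ satisfies $\delta_1y=0$, then $y\in\im\delta_1$.
\item If $n\le2$ and $y\in U_1\otimes U_2\otimes Q_n$ satisfies $\delta_1\delta_2y=0$, then
$$
y\in\im\delta_1+\im\delta_2+\sum_l\id_{V_l}\otimes Q_n,
$$
where the last term is present only if $U_1\ne U_2$.
\item If $n\le1$, $s\ne1$ and $y\in U_1\otimes H_s^\vee\otimes Q_n$ satisfies $\delta_1\partial^\vee y=0$, then $y\in\im\delta_1+\im\partial^\vee$.
\item If $i\ne j$ and $y\in V_j\otimes V_i^*\otimes H_s^\vee$ satisfies $\delta_1\delta_2\partial^\vee y=0$, then either $y=0$, or $j=i+s$ and $y$ is a scalar multiple of the projection $u\mapsto u_i$.
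\end{enumerate}
\end{lem}

\begin{proof}
The group $G=\prod_l\mathrm{GL}(V_l)$ acts by change of bases.
Each assertion is an inclusion between $G$-submodules of $E=U_1\otimes\cdots\otimes U_p\otimes Q_n$, where $p+n\le4$.
The module $E$ is a quotient of a direct sum of tensor products of $p+2n$ spaces of the form $V_l$ or $V_l^*$.
By complete reducibility it suffices to check the inclusions after applying the exact functor $(W\otimes-)^G$, where $W$ is any tensor product of $p+2n$ such spaces.
We call the factors of $W$ {\em external legs} and the factors $U_1,\dots,U_p$ {\em internal legs}.
There are at most eight legs in all.

By the first fundamental theorem of invariant theory \cite{W}, the invariants in a tensor product of spaces $V_l$ and $V_l^*$ are spanned by complete contractions.
Since $d^2=0$ and $d$ lowers the index $l$, it follows that $(W\otimes E)^G$ is spanned by the following {\em diagrams}.
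The legs are joined in pairs by arcs.
Each arc is either {\em plain} and carries a tensor $\id_{V_l}\in V_l\otimes V_l^*$, or {\em marked} and carries a tensor $d_l\in V_{l-1}\otimes V_l^*\otimes Q_1$.
Exactly $n$ arcs are marked.

The diagrams are linearly independent.
To see this, fix the indices $l$ of all legs; a diagram is then determined by its pairing.
Given a diagram, number its at most four arcs and specialize all $g_l$ to $1$.
On the $r$-th arc, evaluate the covector leg at $a_r$, and evaluate the vector leg at $a_r^*$ or $b_r^*$ according as the arc is plain or marked.
This gives $1$ on the given diagram and $0$ on all others.

The operator $\delta_r$ marks the arc through the $r$-th internal leg if that arc is plain, and gives zero if it is marked.
It preserves the pairing, so we may fix a pairing.
On the span of the diagrams with this pairing, both the kernel and the image of $\delta_r$ are spanned by the diagrams in which that arc is marked.
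This proves (1).

For (2), if legs $1$ and $2$ lie on different arcs, then $\Ker\delta_1\delta_2$ is spanned by the diagrams in which one of these two arcs is marked.
If they lie on the same arc, then this arc is either marked or carries some $\id_{V_l}$.

For (3), suppose first that legs $2$ and $3$ are joined.
As $s\ne1$, their arc is plain.
The map $\partial^\vee$ sends $\id_{V_l}$ to $\pm d_l\pm d_{l+1}$, so it is injective on the span of the $\id_{V_l}$.
Hence $\delta_1y=0$ and $y\in\im\delta_1$.
If legs $2$ and $3$ are not joined, then one of them, say $3$, is joined to an external leg.
Changing $y$ by an element of $\im\partial^\vee$, we may assume that this arc is plain in every term of $y$.
The part of $\delta_1\partial^\vee y$ in which it is marked is then $\pm\delta_3\delta_1y$.
So again $\delta_1y=0$.

In (4) all arcs are plain.
Legs $1$ and $2$ are not joined, because $i\ne j$.
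If legs $3$ and $4$ are joined, or if one of them is joined to an external leg, the arguments used for (3) give $\delta_1\delta_2y=0$, and hence $y=0$.
In the remaining case legs $3$ and $4$ are joined to legs $2$ and $1$, and these two arcs form the projection $u\mapsto u_i$.
\end{proof}

Our first ring will have the form
\begin{equation}\label{ring}
A=k+Q_1t+A_2t^2+A_3t^3+t^4K[[t]].
\end{equation}
Rings of a similar shape are used by Christensen, Gerko and Iyengar \cite{CGI} to construct rigid ideals.
We shall find $A_2$, $A_3$ and $K$ by successive modifications, in the spirit of the construction of big Cohen-Macaulay algebras \cite{HH}.

\begin{defn}
A {\em triple} $(K,A_2,A_3)$ consists of a field $K\supseteq K_0$ and $k$-subspaces $A_2,A_3\subseteq K$ with $Q_2\subseteq A_2$ and $Q_1A_2\subseteq A_3$.
We put $A_n=Q_n$ for $-1\le n\le1$ and $A_n=K$ for $n\ge4$, and consider the following conditions.
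\begin{enumerate}
\item[(E$_n$)] Each cycle of $V\otimes K$ or $V^*\otimes K$ with entries in $A_n$ is the boundary of an element with entries in $A_{n-1}$.
\item[(H$_n$)] If $i\ne j$ and $f\in\Hom_k(V_i,V_j)\otimes A_n$ satisfies $dfd=0$, then $f$ is {\em null}, that is, $f=du+u'd$ with $u,u'$ over $A_{n-1}$.
\end{enumerate}
A triple is {\em admissible} if it satisfies (E$_n$) for $n\le3$ and (H$_n$) for $n\le2$.
\end{defn}

The triple $(K_0,Q_2,Q_3)$ is admissible by Lemma \ref{generic}(1),(2).
We order triples by inclusion.
The union of a chain of admissible triples is admissible.

\begin{lem}\label{step1}
Every admissible triple is contained in an admissible triple satisfying {\rm(E$_4$)}.
\end{lem}

\begin{proof}
Let $z\in V_i\otimes K$ be a cycle which is not the boundary of an element over $A_3$.
Write $z=du^0$ with $u^0$ over $K$.
Let $v$ be a vector in $V_{i+2}$ whose entries are new indeterminates, and put $u=u^0+dv$.
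Replace $K$ by $K(v)$ and add the entries of $u$ to $A_3$.
In the new triple, $z=du$ is the boundary of an element over the enlarged $A_3$.

To see that the new triple is admissible, only (E$_3$) has to be checked.
A cycle over the enlarged $A_3$ has the form $y+\lambda(u)$, with $y$ over the old $A_3$ and $\lambda\in U_1\otimes V_{i+1}^*$.
Comparing coefficients of $v$ gives $\delta_1\delta_2\lambda=0$.
By Lemma \ref{generic}(2), either $\lambda=0$ or $\lambda(u)=cu$ with $0\ne c\in k$.
In the second case $cz=-dy$, contrary to the choice of $z$.
So the cycle is an old one.

Cycles of $V^*\otimes K$ are treated in the same way.
By transfinite induction, taking unions at limit steps, we can deal with all cycles over the original field $K$.
We repeat this procedure countably many times and take the union.
\end{proof}

The next step is the essential one.
To preserve admissibility, we adjoin a homotopy for a whole chain map instead of solving the single equation $f=du+u'd$.

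\begin{lem}\label{step2}
Let $(K,A_2,A_3)$ be an admissible triple satisfying {\rm(E$_4$)}.
Let $w\ne0$, and let $f_m\in\Hom_k(V_m,V_{m+w})\otimes A_3$ satisfy $df_md=0$.
Then $f_m$ is null in some larger admissible triple.
\end{lem}

\begin{proof}
We may assume that $f_m$ is not null.
The columns of $f_md$ and the rows of $df_m$ are cycles.
Applying (E$_4$) repeatedly in both directions, we extend $f_m$ to a family $f=(f_l)\in H_w(K)$ with entries in $A_3$ such that $df_{l+1}=(-1)^wf_ld$ for all $l$.
That is, $\partial f=0$.

No $f_l$ is null.
Indeed, suppose that $f_l=dy+y'd$ with $y,y'$ over $A_2$.
Then the columns of $f_{l+1}-(-1)^wyd$ and the rows of $f_{l-1}-(-1)^wdy'$ are cycles.
By (E$_3$) both $f_{l+1}$ and $f_{l-1}$ are null, and by induction so is $f_m$.

Put $s=w+1$, so that $s\ne1$.
We have $f=\partial u^0$ for $u^0=\sigma f\in H_s(K)$.
Let $v$ be a family of degree $s+1$ all of whose entries are new independent indeterminates, and put $u=u^0+\partial v$.
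Let $Y$ be the $k$-span of the entries of $u$, and set
$$
K'=K(v),\qquad A_2'=A_2+Y,\qquad A_3'=A_3+Q_1Y.
$$
Since $\partial u=f$, the matrix $f_m$ is null in this triple.
It remains to check (E$_2$), (E$_3$) and (H$_2$).

Let $n\in\{0,1\}$.
A cycle over $A'_{n+2}$ has the form $y+\lambda(u)$, with $y$ over $A_{n+2}$ and $\lambda\in U_1\otimes H_s^\vee\otimes Q_n$.
Comparing coefficients of $v$ gives $\delta_1\partial^\vee\lambda=0$, so Lemma \ref{generic}(3) applies.
If $n=0$, then $\lambda=0$ and the cycle is an old one.
If $n=1$, then $\lambda=\delta_1\mu+\partial^\vee\nu$, where $\mu$ and $\nu$ have coefficients in $k$.
The cycle is then
$$
\bigl(y+\nu(f)\bigr)+\delta_1\bigl(\mu(u)\bigr).
$$
The second term is the boundary of an element over $A_2'$.
The first is a cycle over $A_3$, and hence the boundary of an element over $A_2$.
This proves (E$_2$) and (E$_3$).

Finally, let $i\ne j$.
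An element of $\Hom_k(V_i,V_j)\otimes A_2'$ has the form $y+\lambda(u)$, with $y$ over $A_2$ and $\lambda\in V_j\otimes V_i^*\otimes H_s^\vee$.
Suppose that $d(y+\lambda(u))d=0$.
Then $\delta_1\delta_2\partial^\vee\lambda=0$.
If $\lambda\ne0$, Lemma \ref{generic}(4) gives $\lambda(u)=cu_i$ with $0\ne c\in k$.
As $du_id=f_id$, we get $(dy+cf_i)d=0$.
By (E$_3$) for the original triple, $dy+cf_i=y'd$ with $y'$ over $A_2$.
Then $f_i$ is null in the original triple, a contradiction.
So $\lambda=0$, and (H$_2$) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Start from $(K_0,Q_2,Q_3)$ and apply Lemmas \ref{step1} and \ref{step2} alternately, iterating as at the end of the proof of Lemma \ref{step1}.
This gives an admissible triple satisfying (E$_4$) and (H$_3$).
The conditions (E$_n$) for $n\ge5$ are clear.
The conditions (H$_n$) for $n\ge4$ follow from \eqref{split} and (E$_4$), since the columns of $d(\sigma f)$ and the rows of $(\sigma df\sigma)d$ are cycles.

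The set $A=\prod_{n\ge0}A_nt^n$ in \eqref{ring} is a local subring of $K[[t]]$.
Its ideal $I=t^4K[[t]]$ contains the fourth power of the maximal ideal, and every nonzero principal ideal contains a power of $I$.
So $A$ is a local domain of dimension one.
Equip $V\otimes A$ with the differential $td$.
Reading (E) and (H) coefficient by coefficient, we see that $A$ is good.
Now apply Lemma \ref{goodfails}.
\end{proof}

For the rest of the note we keep this ring $A$ and write $d$ for $td$.
The complex is contractible over the fraction field of $A$.
So \eqref{split} holds for vector spaces over that field, and all such vector spaces are good.

\begin{lem}\label{dual}
Let $B\supseteq A$ be a good domain with fraction field $L$.
Then $\omega_B=\Hom_{\mathbb Z}(L/B,\mathbb Q/\mathbb Z)$ is good, and it is a torsion-free $B$-module.
\end{lem}

\begin{proof}
The module $\omega_B$ is torsion-free because $L/B$ is divisible.
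Condition (E) passes from $B$ and $L$ to $L/B$, and then to $\omega_B$.
By the trace pairing, (H) for $\omega_B$ is dual to the following statement: for $i\ne j$, every element of $\Hom_k(V_j,V_i)\otimes(L/B)$ killed by $d$ on both sides has the form $dvd$.

So let $g\in\Hom_k(V_j,V_i)\otimes L$ be such that $dg$ and $gd$ have entries in $B$.
We may change $g$ by matrices over $B$.
By (E) we have $dg=dg'$ with $g'$ over $B$, so we may assume that $dg=0$.
By (E) again, $gd=g''d$ with $g''$ over $B$.
Then $dg''d=0$, and (H) gives $g''=du+u'd$ over $B$.
Now $g-du$ is killed by $d$ on both sides, so it has the form $dvd$ by \eqref{split}.
\end{proof}

\begin{lem}\label{lift}
Let $B\supseteq A$ be a good local domain with fraction field $L$, and let $T=B\ltimes\omega_B$ be the trivial extension.
There exist a good local domain $B'\supseteq B$ and a local $B$-algebra homomorphism $\pi:B'\to T$ with the following property.
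For every matrix $\alpha$ over $B$, each solution of $\alpha u=0$ in $T$ lifts to a solution in $B'$.
\end{lem}

\begin{proof}
Let $P\supseteq B$ be a domain with a $B$-algebra map $\pi:P\to T$.
Consider a finite linear system $\alpha u=z$, with $\alpha$ over $B$ and $z$ over $P$, which is solvable in $P\otimes_BL$.
Let $\bar u$ be a solution of $\alpha\bar u=\pi(z)$ in $T$.
Let $P'$ be the quotient of $P[U]/(\alpha U-z)$ by its $B$-torsion, where $U$ is a vector of indeterminates.
Gaussian elimination over $L$ shows that $P'\otimes_BL$ is a polynomial ring over $P\otimes_BL$.
So $P'$ is a domain containing $P$.
Since $T$ is torsion-free over $B$, the assignment $U\mapsto\bar u$ extends $\pi$ to $P'$.

Starting from $P=B$ and iterating transfinitely, we reach a domain in which every such $\bar u$ lifts to a solution of its system.
Let $B'$ be its localization at the inverse image of the maximal ideal of $T$.
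Clearing denominators, we see that $B'$ has the same lifting property.
Both $T$ and $B'\otimes_BL$ are good, so the linear systems occurring in (E) and (H) for $B'$ are solvable in these two rings.
Hence they are solvable in $B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Put $B_0=A$, and let $B_{n+1}\to T_n=B_n\ltimes\omega_{B_n}$ be obtained from $B_n$ by Lemma \ref{lift}.
The composite $B_{n+1}\to T_n\to B_n$ is a local retraction.
Hence $B=\bigcup_nB_n$ is a good local domain dominating $A$, and for each $n$ the map $B_{n+1}\to T_n$ extends to a ring homomorphism $\pi_n:B\to T_n$.
By Lemma \ref{goodfails}, $B$ does not satisfy {\arc}.
In particular $B$ is not a field, so $\Ext^1_B(B/xB,B)\ne0$ for some $x\in B$.

It remains to show that $\Ext^2_B(N,B)=0$ for $N=\Coker(\alpha:B^p\to B^q)$.
This means that every homomorphism $\lambda:\Ker\alpha\to B$ extends to $B^p$.
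Write $\lambda(u)=\mu u/c$, where $\mu$ is a row vector over $B$ and $0\ne c\in B$.
Choose $n$ such that $\alpha$, $\mu$ and $c$ are defined over $B_n$, and let $L_n$ be the fraction field of $B_n$.
If $\mu/c=\mu'+\nu\alpha$ with $\mu'$ over $B_n$ and $\nu$ over $L_n$, then $\mu'$ extends $\lambda$.

Suppose that there are no such $\mu'$ and $\nu$.
Then some character of $(L_n/B_n)^p$ vanishes on all $\nu\alpha$ but not on $\mu/c$.
This character is a vector $\bar u\in\omega_{B_n}^p$ such that $\alpha\bar u=0$ and $(\mu\bar u)(1/c)\ne0$.
All elements of $c\,\omega_{B_n}$ vanish at $1/c$, so $\mu\bar u\notin cT_n$.
By Lemma \ref{lift}, $\bar u$ lifts to an element $u\in\Ker\alpha$.
Applying $\pi_n$ to $\mu u=c\lambda(u)$ gives $\mu\bar u\in cT_n$.
This contradiction completes the proof.
\end{proof}

\end{document}
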